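\documentclass[11pt, reqno]{amsart}
\usepackage{euscript,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remarks}{Remarks}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Rot}{{\rm Rot}}
\newcommand{\rv}{{\rm rv}}
\newcommand{\cM}{\EuScript{M}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\Pt}{P_{\rm top}}
\newcommand{\Pm}{P_{\rm m}}

\title{A short proof of the localized variational principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The localized variational principle of Kucherenko and Wolf identifies the pressure of the orbit segments whose Birkhoff averages lie near a vector $w$ with the supremum of the free energy over the invariant measures with rotation vector $w$. We deduce it in about a page from the classical variational principle. One inequality comes from adding a linear term to the potential. The other comes from subtracting a multiple of a norm and passing to an iterate of the map. The proof needs no covering theorem, no entropy formula of Katok or Brin--Katok type and no construction of measures, and it works on every compact metric space. We also give a brief proof, in a sharper form, of the companion theorem on localized equilibrium states.
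\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Topological pressure is a weighted count of orbit segments, and the variational principle expresses it through invariant measures. In multifractal analysis and in large deviations one counts only the segments along which finitely many observables have nearly prescribed averages. It is natural to expect that the answer is then given by the invariant measures with the prescribed integrals.

Kucherenko and Wolf \cite{KW} proved such a localized variational principle, after treating the case of entropy in \cite{KW0}. Their upper bound for the localized topological pressure repeats Misiurewicz's construction of invariant measures from separated sets \cite{Mi}. Their lower bound starts from the version for pressure \cite{He} of Katok's entropy formula \cite{Ka}. It then discards the atypical points of a spanning set and uses the Besicovitch covering theorem to return to separated sets.

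Two other approaches are closely related, and neither needs a covering theorem. Climenhaga \cite[Section 2.4]{C} bounds the coarse multifractal spectrum, a spanning-set form of the localized pressure, from above by a Legendre transform. He bounds it from below through the Pesin--Pitskel' theory of pressure on non-compact sets \cite{PP}. Buzzi, Kloeckner and Leplaideur \cite{BKL} prove a variational principle for nonlinear pressure, and their lower bound uses the Brin--Katok formula \cite{BK}. Thus each of the three lower bounds depends on a theorem about the entropy carried by typical points, of the kind usually derived from the Shannon--McMillan--Breiman theorem.

The purpose of this note is to show that no such theorem is needed. The constraint on the averages can be built into the potential, after which the classical variational principle applies as it stands.

\subsection{Basic definitions and statement of the results}
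We use the notation of \cite{KW}. Throughout, $f$ is a continuous self-map of a compact metric space $(X,d)$, and $\varphi:X\to\bR$ and $\Phi:X\to\bR^m$ are continuous. As in \cite[Section 2]{KW}, finiteness of $h_{\rm top}(f)$ is a standing assumption. We write $S_n\varphi=\sum_{j=0}^{n-1}\varphi\circ f^j$, and likewise $S_n\Phi$. The Euclidean norm is denoted by $|\cdot|$.

A set $F\subset X$ is \emph{$(n,\epsilon)$-separated} if any two distinct points $x,y\in F$ satisfy $d(f^j(x),f^j(y))\ge\epsilon$ for some $0\le j<n$. It is an \emph{$(n,\epsilon,w,r)$-set} if, in addition, $|\frac1nS_n\Phi(x)-w|<r$ for all $x\in F$. Put
\begin{equation}
N_\varphi(n,\epsilon,w,r)=\sup\Big\{\sum_{x\in F}e^{S_n\varphi(x)}:\ F\text{ is an }(n,\epsilon,w,r)\text{-set}\Big\}.
\end{equation}
An empty sum is $0$, and $\log0=-\infty$. The \emph{localized topological pressure} is
\begin{equation}
\Pt(\varphi,\Phi,w)=\lim_{r\to0}\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac1n\log N_\varphi(n,\epsilon,w,r),
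\end{equation}
where the two outer limits exist by monotonicity.

Let $\cM$ be the space of $f$-invariant Borel probability measures with the weak$^*$ topology. The \emph{rotation vector} and the \emph{free energy} of $\mu\in\cM$ are
\begin{equation}
\rv(\mu)=\int\Phi\,d\mu\qquad\text{and}\qquad E(\mu)=h_\mu(f)+\int\varphi\,d\mu .
\end{equation}
Let $\Rot(\Phi)=\rv(\cM)$ and $\cM_\Phi(w)=\{\mu\in\cM:\rv(\mu)=w\}$. For $w\in\Rot(\Phi)$ the \emph{localized measure-theoretic pressure} is
\begin{equation}
\Pm(\varphi,\Phi,w)=\sup\{E(\mu):\mu\in\cM_\Phi(w)\}.
\end{equation}
It is \emph{approximated by ergodic measures} if there are ergodic $\mu_j\in\cM$ with $\rv(\mu_j)\to w$ and $E(\mu_j)\to\Pm(\varphi,\Phi,w)$. We prove the following (Theorem~\ref{thm1} in the text).

\begin{thmA}
Let $w\in\Rot(\Phi)$. If $v\mapsto\Pm(\varphi,\Phi,v)$ is upper semi-continuous at $w$ and $\Pm(\varphi,\Phi,w)$ is approximated by ergodic measures, then $\Pt(\varphi,\Phi,w)=\Pm(\varphi,\Phi,w)$.
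\end{thmA}

This contains \cite[Theorem A]{KW}, which assumes continuity at $w$ and requires $X$ to be a Besicovitch space. In view of \cite{C,BKL}, our contribution lies in the proof rather than in the weaker hypotheses.

The proof applies the classical variational principle to
\begin{equation}\label{two}
\varphi+t\cdot(\Phi-w)\ \text{ under } f\qquad\text{and}\qquad S_k\varphi-\lambda\,|S_k\Phi-kw|\ \text{ under } f^k .
\end{equation}
The first potential gives the upper bound. This is the usual Chernoff estimate, used for the same purpose in \cite{C}. The second potential gives the lower bound. By the triangle inequality, it penalizes every long orbit segment whose average is far from $w$. By the mean ergodic theorem, the penalty per unit time is small for an ergodic measure with rotation vector close to $w$. As far as we know, this way of obtaining the lower bound is new. The device of studying a super-additive sequence $(\psi_k)$ through the ordinary pressures of $\psi_k$ under $f^k$ is known from dimension theory, see \cite{BCH} and \cite[Proposition 2.1]{CPZ}. We use no result from these papers.

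The classical principle is the unconstrained case $\Phi\equiv0$ of Theorem A, so every proof must either quote it or reprove it. We quote only its statement, whose textbook proof \cite{Wal} uses neither the Shannon--McMillan--Breiman theorem nor an ergodic theorem. Everything that concerns the constraint is proved in Section 3.

Our second statement concerns \emph{localized equilibrium states} at $w$, that is, measures $\mu\in\cM_\Phi(w)$ with $E(\mu)=\Pm(\varphi,\Phi,w)$. Suppose that the entropy map $\mu\mapsto h_\mu(f)$ is upper semi-continuous, and that every H\"older continuous potential has exactly one classical equilibrium state, which is ergodic. Both conditions belong to the definition of \emph{strong thermodynamic properties} in \cite{KW}.

\begin{thmB}
Under these two conditions, let $\varphi$ and $\Phi$ be H\"older continuous and let $w\in{\rm int}\,\Rot(\Phi)$. Then there is exactly one localized equilibrium state at $w$. It is ergodic, and it is the classical equilibrium state of $\varphi+t\cdot\Phi$ for some $t\in\bR^m$.
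\end{thmB}

This implies all three parts of \cite[Theorem B]{KW}. It replaces finiteness by uniqueness in part (ii) and removes the assumption made there that all localized equilibrium states are interior. The proof is the Lagrange multiplier argument familiar from multifractal analysis (compare \cite{BSS,C}), and it does not use analyticity of the pressure.

Section 2 states the textbook facts that we need. Theorem A is proved in Section 3 and Theorem B in Section 4.

\section{Preliminaries}

For continuous maps $g:X\to X$ and $\psi:X\to\bR$, let $N_\psi(g,n,\epsilon)$ be the supremum of $\sum_{x\in F}\exp\sum_{j=0}^{n-1}\psi(g^j(x))$ over the sets $F$ that are $(n,\epsilon)$-separated for $g$. The classical topological pressure is
\begin{equation}
\Pt(g,\psi)=\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac1n\log N_\psi(g,n,\epsilon).
\end{equation}
We omit $g$ from the notation when $g=f$. The classical variational principle \cite[Theorem 9.10]{Wal} states that
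\begin{equation}\label{VP}
\Pt(g,\psi)=\sup_\mu\Big\{h_\mu(g)+\int\psi\,d\mu\Big\},
\end{equation}
where $\mu$ ranges over the $g$-invariant Borel probability measures. A measure that attains the supremum is a \emph{classical equilibrium state} of $\psi$. Since $h_{\rm top}(f)<\infty$, the numbers $\Pt(\varphi)$, $E(\mu)$ and $\Pm(\varphi,\Phi,w)$ are finite.

We also use three elementary facts.
\begin{enumerate}
\item[(a)] The entropy map is affine on $\cM$, and $h_\mu(f^k)=k\,h_\mu(f)$ for $k\in\bN$ \cite[Theorems 8.1 and 4.13]{Wal}.
\item[(b)] If $\mu\in\cM$ is ergodic, then $\frac1kS_k\Phi\to\rv(\mu)$ in $L^1(\mu)$ as $k\to\infty$. This is the mean ergodic theorem \cite[Corollary 1.14.1]{Wal}.
\item[(c)] If $C\subset\bR^{m+1}$ is convex and non-empty and $z\notin\overline C$, then there is a linear functional $\ell$ with $\ell(y)<\ell(z)$ for all $y\in C$ \cite[Corollary 11.4.2]{Ro}.
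\end{enumerate}

\section{Localized pressure}

We begin with a small example that explains the form of the second potential in \eqref{two}. Its first half is essentially the example of two fixed points in \cite[Section 2.2]{BKL}.

\begin{example}
Take $X=\{-1,1\}$, $\varphi\equiv0$, $\Phi(x)=x$ and $w=0$. If $f$ is the identity, then $\Pm(0,\Phi,0)=0$ and $\Pt(0,\Phi,0)=-\infty$. Here $\Pt(t\Phi)=|t|\ge0$ for every $t$, so linear terms do not detect that no orbit has average near $0$. The penalty $-\lambda|\Phi|$ does detect it, since its pressure is $-\lambda$. If $f(x)=-x$, then both localized pressures are $0$. Now the penalty $-\lambda|\Phi|$ is too severe, while $-\lambda|S_2\Phi|$ vanishes. Thus one should average first and take the norm afterwards.
\end{example}

\begin{theorem}\label{thm1}
Let $w\in\Rot(\Phi)$. If $v\mapsto\Pm(\varphi,\Phi,v)$ is upper semi-continuous at $w$ and $\Pm(\varphi,\Phi,w)$ is approximated by ergodic measures, then $\Pt(\varphi,\Phi,w)=\Pm(\varphi,\Phi,w)$.
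\end{theorem}

\begin{proof}
Replacing $\Phi$ by $\Phi-w$, we may assume that $w=0$. Write
\[
p(r)=\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac1n\log N_\varphi(n,\epsilon,0,r),
\]
so that $\Pt(\varphi,\Phi,0)=\lim_{r\to0}p(r)$.

\smallskip
\emph{The upper bound.} Let $c>\Pm(\varphi,\Phi,0)$. The set
\[
C=\{(\rv(\mu),s):\ \mu\in\cM,\ s\le E(\mu)\}\subset\bR^m\times\bR
\]
is convex by (a), and $(0,c)\notin\overline C$ by upper semi-continuity at $0$. By (c) there are $t\in\bR^m$ and $a\in\bR$ such that
\[
t\cdot\rv(\mu)+aE(\mu)<ac\qquad\text{for all }\mu\in\cM .
\]
Any $\mu\in\cM_\Phi(0)$ has $E(\mu)<c$, so $a>0$, and after rescaling $a=1$. Now \eqref{VP} gives $\Pt(\varphi+t\cdot\Phi)\le c$. On an $(n,\epsilon,0,r)$-set we have $S_n\varphi\le S_n(\varphi+t\cdot\Phi)+nr|t|$. Therefore
\[
p(r)\le\Pt(\varphi+t\cdot\Phi)+r|t|\le c+r|t| .
\]
Letting $r\to0$ and then $c\downarrow\Pm(\varphi,\Phi,0)$, we get $\Pt(\varphi,\Phi,0)\le\Pm(\varphi,\Phi,0)$.

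\smallskip
\emph{The lower bound.} Fix $r,\lambda>0$. For $k\in\bN$ consider the continuous function $\psi=S_k\varphi-\lambda|S_k\Phi|$. By the triangle inequality,
\begin{equation}\label{triangle}
\sum_{j=0}^{n-1}\psi(f^{jk}(x))\le S_{nk}\varphi(x)-\lambda|S_{nk}\Phi(x)| .
\end{equation}
A set that is $(n,\epsilon)$-separated for $f^k$ is $(nk,\epsilon)$-separated for $f$. Those of its points with $|S_{nk}\Phi(x)|<nkr$ form an $(nk,\epsilon,0,r)$-set. At its other points the right side of \eqref{triangle} is at most $S_{nk}\varphi(x)-\lambda nkr$. Hence
\begin{equation}
N_\psi(f^k,n,\epsilon)\le N_\varphi(nk,\epsilon,0,r)+e^{-\lambda nkr}N_\varphi(nk,\epsilon).
\end{equation}
The upper exponential growth rate of a sum of two terms is the larger of their two rates, so
\[
\frac1k\Pt(f^k,\psi)\le\max\{p(r),\ \Pt(\varphi)-\lambda r\}.
\]
Every $\mu\in\cM$ is invariant under $f^k$. Thus \eqref{VP} for $f^k$, together with (a), yields
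\begin{equation}\label{key}
E(\mu)-\lambda\int\Big|\frac1kS_k\Phi\Big|\,d\mu\le\max\{p(r),\ \Pt(\varphi)-\lambda r\}.
\end{equation}
The right side depends on neither $k$ nor $\mu$. If $\mu$ is ergodic for $f$, then by (b) the left side tends to $E(\mu)-\lambda|\rv(\mu)|$ as $k\to\infty$. Applying this to ergodic measures $\mu_j$ with $\rv(\mu_j)\to0$ and $E(\mu_j)\to\Pm(\varphi,\Phi,0)$, we obtain
\[
\Pm(\varphi,\Phi,0)\le\max\{p(r),\ \Pt(\varphi)-\lambda r\}.
\]
Since $\Pt(\varphi)<\infty$, letting $\lambda\to\infty$ gives $\Pm(\varphi,\Phi,0)\le p(r)$. Letting $r\to0$ completes the proof.
\end{proof}

Each half of the proof uses only one of the two hypotheses. We record what they give separately.

\begin{corollary}
Let $w\in\Rot(\Phi)$.
\begin{enumerate}
\item[(i)] If $v\mapsto\Pm(\varphi,\Phi,v)$ is upper semi-continuous at $w$, then $\Pt(\varphi,\Phi,w)\le\Pm(\varphi,\Phi,w)$.
\item[(ii)] If $\mu_j\in\cM$ are ergodic and $\rv(\mu_j)\to w$, then $\limsup_{j}E(\mu_j)\le\Pt(\varphi,\Phi,w)$.
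\end{enumerate}
\end{corollary}

\begin{remarks}
(i) If the entropy map is upper semi-continuous, then so is $v\mapsto\Pm(\varphi,\Phi,v)$, because $\cM$ is compact and $\rv$ is continuous. Continuity can fail even for a shift map and a Lipschitz potential $\Phi$, as shown by Wolf \cite{Wo}.

(ii) The standing assumption $h_{\rm top}(f)<\infty$ is automatic once $\Pm(\varphi,\Phi,\cdot)$ is finite and upper semi-continuous at $w$. Indeed, if it fails, then \eqref{VP} provides $\nu_j\in\cM$ with $h_{\nu_j}(f)\ge4^j$, and $\nu=\sum_{j\ge1}2^{-j}\nu_j$ has infinite entropy by (a). For $\mu\in\cM_\Phi(w)$ and $0<s<1$, the measures $(1-s)\mu+s\nu$ then have infinite free energy, and their rotation vectors tend to $w$ as $s\to0$.
\end{remarks}

\section{Equilibrium states}

At an interior point of the rotation set, the separating hyperplane of Section 3 can be replaced by a supporting one. This identifies the localized equilibrium states.

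\begin{theorem}\label{thm2}
Let $w\in{\rm int}\,\Rot(\Phi)$. There is $t\in\bR^m$ such that the localized equilibrium states at $w$ are exactly the classical equilibrium states of $\varphi+t\cdot\Phi$ that have rotation vector $w$.
\end{theorem}

\begin{proof}
By (a), the function $v\mapsto\Pm(\varphi,\Phi,v)$ is concave on $\Rot(\Phi)$. A finite concave function has a supporting affine function at each interior point of its domain \cite[Theorem 23.4]{Ro}. Hence there is $t\in\bR^m$ such that $v\mapsto\Pm(\varphi,\Phi,v)+t\cdot v$ attains its maximum at $w$. Sorting the measures in \eqref{VP} by their rotation vectors, we find
\[
\Pt(\varphi+t\cdot\Phi)=\sup_{v\in\Rot(\Phi)}\{\Pm(\varphi,\Phi,v)+t\cdot v\}=\Pm(\varphi,\Phi,w)+t\cdot w .
\]
So a measure $\mu\in\cM_\Phi(w)$ satisfies $E(\mu)=\Pm(\varphi,\Phi,w)$ if and only if $E(\mu)+t\cdot\rv(\mu)=\Pt(\varphi+t\cdot\Phi)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
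The upper semi-continuous function $E$ attains its maximum on the non-empty compact set $\cM_\Phi(w)$, so a localized equilibrium state exists. By Theorem~\ref{thm2}, all such states are classical equilibrium states of a single H\"older continuous potential $\varphi+t\cdot\Phi$. By hypothesis this potential has only one equilibrium state, and it is ergodic.
\end{proof}

\end{document}
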